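\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\PA}{P^{\mathtt A}}
\newcommand{\PB}{P^{\mathtt B}}
\newcommand{\PC}{P^{\mathtt C}}
\newcommand{\PD}{P^{\mathtt D}}
\newcommand{\PG}{P^{\mathtt G}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cl}{\mathcal L}
\newcommand{\bz}{\mathbb Z}

\begin{document}
\title{Gelfand-Tsetlin patterns and a Macdonald formula of minimal length for Hall-Littlewood polynomials of types ${\tt B}$, ${\tt C}$, ${\tt D}$ and ${\tt G}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the Hall-Littlewood polynomials of types ${\tt B}_n$, ${\tt C}_n$, ${\tt D}_n$ and ${\tt G}_2$ in monomials, for all dominant weights. As in Macdonald's formula in type ${\tt A}_n$, the number of terms is the dimension of the irreducible representation, and every term is an explicit product. In these types this replaces the nested sums in the one-skeleton gallery formula of Gaussent and Littelmann by a single sum of minimal length. The main step is a monomial branching rule for Macdonald's three-parameter polynomials of type ${\tt BC}_n$.
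\end{abstract}

\tableofcontents

\section{Introduction}
We prove a formula for the Hall-Littlewood polynomials of types ${\tt B}_n$, ${\tt C}_n$, ${\tt D}_n$ and ${\tt G}_2$ which keeps the two main features of Macdonald's tableau formula in type ${\tt A}_n$ \cite{M1}. There is one summand for each element of a weight basis of the irreducible representation, and each summand is a product which can be read off a tableau.

Let $G$ be a split semisimple group over $\mathbb F_q$, let $\lambda,\mu$ be dominant coweights and let $V(\lambda)$ be the irreducible representation of the dual group with highest weight $\lambda$. The coefficient of $x^\mu$ in the Hall-Littlewood polynomial $P_\lambda$ is $q^{-\langle\rho,\lambda+\mu\rangle}L_{\lambda,\mu}(q)$, where $L_{\lambda,\mu}(q)$ counts the points of the intersection
$$
Z_{\lambda,\mu}=G(\mathcal O).\lambda\cap U^-(\mathcal K).\mu
$$
of a spherical orbit and a semi-infinite orbit in the affine Grassmannian. Schwer \cite{Sc} expressed $L_{\lambda,\mu}$ as a sum over positively folded galleries of alcoves. Gaussent and Littelmann \cite[Theorem 2]{GL} compressed this into a formula of the shape
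\begin{equation}\label{eqGL}
L_{\lambda,\mu}(q)=\sum_{\delta}q^{\ell(w_{D_0})}\prod_{j}\ \sum_{\mathbf c}q^{t(\mathbf c)}(q-1)^{r(\mathbf c)},
\end{equation}
in which $\delta$ runs over positively folded one-skeleton galleries and $\mathbf c$ over certain galleries of chambers at the $j$-th vertex of $\delta$.

In type ${\tt A}_n$, formula \eqref{eqGL} agrees term by term with Macdonald's (Klostermann \cite{Kl}, see also \cite{B}). In the other types two things are lost. The inner sums have to be computed by enumeration or by recursion. Moreover, the outer sum is in general too long: only the LS-galleries, of which there are $\dim V(\lambda)_\mu$, contribute to the leading term. We remove both defects, using a set $\Pat(\lambda)$ of Gelfand-Tsetlin patterns in place of the galleries. The patterns $T$, their weights $\wt(T)$ and the products $\Psi_T(t)$ are defined in section~\ref{sePatterns}. The type always refers to the dual group.

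\par\vskip5pt\noindent
{\bf Theorem~\ref{thMain}.} {\it In types ${\tt B}_n$, ${\tt C}_n$, ${\tt D}_n$ and ${\tt G}_2$ one has, for all dominant $\lambda$ and $\mu$,
$$
L_{\lambda,\mu}(q)=q^{\langle\rho,\lambda+\mu\rangle}\sum_{T\in\Pat(\lambda),\ \wt(T)=\mu}\Psi_T(q^{-1}).
$$
The sum has exactly $\dim V(\lambda)_\mu$ terms. In types ${\tt C}_n$ and ${\tt G}_2$, and for the spin weights of ${\tt B}_n$ and ${\tt D}_n$, each $\Psi_T(t)$ is a product of factors $1-t^m$. In the remaining cases there are in addition at most $n-1$ factors $1+t^e$ or $1-t^m-(1-t)t^e$. Here $m,e\ge1$.}
\par\vskip5pt

No expression of $L_{\lambda,\mu}$ as a sum of monic Laurent polynomials has fewer terms (Corollary~\ref{coMinimal}).

The statement is simplest in type ${\tt C}_n$. Here the patterns are King's symplectic tableaux \cite{Ki}: the semistandard tableaux in the alphabet $\bar1<1<\dots<\bar n<n$ whose entries in row $i$ are at least $\bar i$. Let $\psi_T$ be the usual type ${\tt A}$ coefficient of such a tableau. Then
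$$
P_\lambda=\sum_T\ \psi_T(t)\prod_{(i,k)}\bigl(1-t^{2(k-i)}\bigr)\ x^{\wt(T)},\qquad t=q^{-1},
$$
where the product is over the pairs $(i,k)$ such that the first column of $T$ has $\bar k$ in row $i$ and $k$ in row $i+1$.

For the classical types the main step is Theorem~\ref{thBC}, a branching rule for the polynomials of type ${\tt BC}_n$ with three independent parameters $t,a,b$ \cite[\S10]{M2}. It yields a tableau formula for unequal parameters as well (Corollary~\ref{coBC}), a case not covered by \eqref{eqGL}.

The closest earlier work is that of Wheeler and Zinn-Justin \cite{WZ} and of van Diejen and Emsiz \cite{DE2}, who construct these polynomials with Sklyanin's double-row operators \cite{Sk} for deformed bosons. The lattice path formula of \cite[\S3.3]{WZ} allows two boundary parameters, but it has signed boundary weights and, as noted there, it is not in general a branching rule. When one boundary parameter vanishes there is a branching rule \cite[\S\S9, 11]{DE2}, with coefficients written as rational expressions in the new variable. We take the idea of using two rows from these papers. What we add is the correction term needed for $ab\ne0$, which is the case of the split groups, and the expansion of the result into monomials with factorized coefficients.

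Other formulas are known. Lenart \cite{Le} compresses Schwer's formula in types ${\tt B}$ and ${\tt C}$ to a sum over fillings, and Colmenarejo, Gagnon and Ram \cite{CGR} compress the alcove walk formula for Koornwinder polynomials to a sum over set-valued tableaux. These sums are not indexed by a basis of $V(\lambda)$. The Koornwinder branching rule of \cite{DE1} is an expansion in interpolation polynomials, whose coefficients are sums of rational functions. For one-row and one-column shapes see \cite{FHNSS,HS}. At $t=0$ our formula becomes the classical character formula in terms of patterns \cite{Ki,P,KQ}. At $t=-1$ in type ${\tt C}_n$, a tableau formula was conjectured by King and Hamel and proved by Okada \cite{O}. We know of no earlier formula with the properties in Theorem~\ref{thMain} for general $t$ and $\lambda$.

Our result has two limitations. The types ${\tt E}_6,{\tt E}_7,{\tt E}_8$ and ${\tt F}_4$ are not covered. Also, the proof is algebraic, and we do not construct a stratification of $Z_{\lambda,\mu}$ whose pieces are counted by the summands.

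Section~\ref{sePrel} fixes notation and states the facts we need in type ${\tt A}$. The patterns are introduced in section~\ref{sePatterns}. In section~\ref{seSigns} we obtain a branching rule with rational coefficients, and in section~\ref{seLocal} we remove its denominators by a computation on the first columns of a skew diagram. Section~\ref{seGlobal} treats the orthogonal types and ${\tt G}_2$ and ends with the proof of Theorem~\ref{thMain}. In section~\ref{seLS} we compare the result with the gallery formula.

\section{Preliminaries}\label{sePrel}
Throughout, $t=q^{-1}$ is treated as an indeterminate. We set
$$
[m]=\frac{1-t^m}{1-t},\qquad [m]!=[1]\cdots[m],\qquad (y;t)_m=\prod_{i=0}^{m-1}(1-yt^i),\qquad c(y,z)=\frac{y-tz}{y-z}.
$$
A bar on a variable denotes its inverse. For a function $f$ of $z$ we write $\bar f(z)=f(\bar z)$.

\subsection{The polynomials}
Let $\Phi^\vee$ be the coroot system of $G$ and $W$ its Weyl group. For a dominant weight $\lambda$ of $\Phi^\vee$,
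\begin{equation}\label{eqHL}
P_\lambda=\frac1{W_\lambda(t)}\sum_{w\in W}w\Bigl(x^\lambda\prod_{\gamma\in\Phi^\vee_+}\frac{1-tx^{-\gamma}}{1-x^{-\gamma}}\Bigr),
\end{equation}
where $W_\lambda(t)$ is the Poincar\'e polynomial of the stabilizer of $\lambda$. At $t=0$ this is the character of $V(\lambda)$. A superscript indicates the type of $\Phi^\vee$. For the classical types we use the standard coordinates, with $x_i=x^{\epsilon_i}$. The positive roots are $\epsilon_i\pm\epsilon_j$ for $i<j$, together with the $\epsilon_i$ in type ${\tt B}_n$ and the $2\epsilon_i$ in type ${\tt C}_n$.

\subsection{Interlacing rows}
A {\it row of size $n$} is a sequence $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ with all entries in $\bz$ ({\it integral}) or all entries in $\frac12+\bz$ ({\it half-integral}). We write $|\lambda|$ for the sum of the entries, $m_j(\lambda)$ for the number of entries equal to $j$, and $\ell(\lambda)$ for the number of nonzero entries. The row $\lambda+h$ is obtained by adding $h$ to all $n$ entries. The set $\Lambda_n$ of integral rows is identified with the set of partitions with at most $n$ parts. Columns of a Young diagram are numbered from the left, and $\lambda'_j$ is the length of column $j$.

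Let $\nu$ be a row of size $n$ or $n-1$, with entries in the same class modulo $\bz$ as those of $\lambda$. We write $\nu\prec\lambda$ if $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. For partitions this says that $\lambda/\nu$ is a horizontal strip. If $\nu\prec\lambda$, put
$$
\psi_{\lambda/\nu}=\prod_{\substack{j>0\\ m_j(\nu)=m_j(\lambda)+1}}\bigl(1-t^{m_j(\nu)}\bigr),
$$
and let $\hat\psi_{\lambda/\nu}$ be the same product taken over $j\ge0$. Both are zero by definition if $\nu\not\prec\lambda$.

Clearly $\hat\psi$ is unchanged if a constant is added to both rows. It equals $\psi$ if $\nu$ has no zero entry. It also equals $\psi$ if $\nu$ has size $n-1$, because then $m_0(\nu)\le m_0(\lambda)$. For integral rows of the same size $n$,
\begin{equation}\label{eqHat}
\hat\psi_{\lambda/\nu}=\begin{cases}\psi_{\lambda/\nu}&\text{if }\ell(\lambda)=\ell(\nu),\\
(1-t^{n-\ell(\nu)})\,\psi_{\lambda/\nu}&\text{if }\ell(\lambda)=\ell(\nu)+1.\end{cases}
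\end{equation}

\subsection{Macdonald's formula}
For a row $\lambda$ of size $n$ and $x=(x_1,\dots,x_n)$ let
\begin{equation}\label{eqA}
\PA_\lambda(x)=\frac1{\prod_{j\ge0}[m_j(\lambda)]!}\sum_{w\in S_n}w\Bigl(x^\lambda\prod_{i<k}c(x_i,x_k)\Bigr).
\end{equation}
Thus $\PA_{\lambda+h}=(x_1\cdots x_n)^h\PA_\lambda$. For a partition with more than $n$ parts we set $\PA_\lambda(x)=0$. We use the following from \cite[Chapter III, \S5]{M1}.

\vskip5pt\noindent
{\bf Fact.} For a partition $\lambda$ and further variables $y=(y_1,\dots,y_s)$,
\begin{equation}\label{eqMac}
\PA_\lambda(x,y)=\sum_{\kappa}\PA_{\lambda/\kappa}(y)\PA_\kappa(x),\qquad
\PA_{\lambda/\kappa}(y)=\sum_{\kappa=\nu^0\prec\dots\prec\nu^s=\lambda}\ \prod_{i=1}^s\psi_{\nu^i/\nu^{i-1}}\,y_i^{|\nu^i|-|\nu^{i-1}|},
\end{equation}
and $\PA_{\lambda/\kappa}(y)$ is symmetric in $y$.
\vskip5pt

A chain starting with $\kappa=\emptyset$ is a semistandard tableau $T$, and its product of $\psi$'s is denoted by $\psi_T$. Macdonald's formula is the case $\PA_\lambda(y)=\sum_T\psi_Ty^T$.

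\section{Patterns}\label{sePatterns}
In the classical types a pattern is a sequence of steps, each consisting of two horizontal strips. Its coefficient is the type ${\tt A}$ coefficient, corrected by one boundary factor for each step.

\subsection{Steps}
\begin{dfn}
A {\it step of rank $n$} is a triple of rows $\sigma=(\kappa\prec\nu\prec\lambda)$, with $\kappa$ of size $n-1$ and $\lambda$ of size $n$. We set
$$
\psi(\sigma)=\psi_{\lambda/\nu}\,\psi_{\nu/\kappa},\qquad \deg\sigma=|\lambda|-2|\nu|+|\kappa|.
$$
\end{dfn}
For an integral step we regard $\nu$ as a partition, and write $-$ in the boxes of $\nu/\kappa$ and $+$ in those of $\lambda/\nu$. Each column of $\lambda/\kappa$ is then {\it empty}, {\it negative} (a single $-$), {\it positive} (a single $+$) or {\it full} (both signs).
\begin{dfn}
An integral step of rank $n$ is {\it full} if its first column is full, and then we put $e=n-\lambda'_1$. It {\it turns at} $j\ge0$ if the columns $1,\dots,j$ are negative and column $j+1$ is positive, and then we put $e=n-\lambda'_{j+1}$.
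\end{dfn}
A step turns at most once, and a full step does not turn. If $\sigma$ turns at $j\ge1$, then $m_j(\nu)=m_j(\lambda)+1$, so $1-t^{m_j(\nu)}$ is one of the factors of $\psi(\sigma)$. Whenever it appears below as a denominator, its only role is to replace that factor by another one.

\subsection{Patterns of type ${\tt C}_n$}
\begin{dfn}\label{dfC}
For $\lambda\in\Lambda_n$ let $\Pat(\lambda)$ be the set of chains
$$
T=(\emptyset=\lambda^0\prec\nu^1\prec\lambda^1\prec\dots\prec\nu^n\prec\lambda^n=\lambda),\qquad \nu^k,\lambda^k\in\Lambda_k .
$$
Let $\sigma_k=(\lambda^{k-1}\prec\nu^k\prec\lambda^k)$, a step of rank $k$. We set
$$
\wt(T)=\sum_{k=1}^n(\deg\sigma_k)\,\epsilon_k,\qquad
\Psi_T=\prod_{k=1}^n\psi(\sigma_k)\beta^{\tt C}(\sigma_k),\qquad
\beta^{\tt C}(\sigma)=\begin{cases}1-t^{2e+2}&\text{if $\sigma$ is full,}\\1&\text{otherwise.}\end{cases}
$$
\end{dfn}
Filling $\nu^k/\lambda^{k-1}$ with $\bar k$ and $\lambda^k/\nu^k$ with $k$ gives the tableaux of the introduction.
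\begin{exam}
For $n=2$ and $\lambda=(2,1)$ the tableaux of weight $\epsilon_2$ are
$$
\begin{array}{cc}\bar1&1\\2&\end{array}\qquad\text{and}\qquad\begin{array}{cc}\bar2&2\\2&\end{array}.
$$
The first has $\Psi_T=\psi_T=1-t$. The second has $\psi_T=1$ and a full step with $e=0$, so $\Psi_T=1-t^2$.
\end{exam}

\subsection{Patterns of types ${\tt D}_n$ and ${\tt B}_n$}
A {\it signed row} $(\lambda,s)$ of size $n$ is a row together with a sign $s=\pm1$, where $s=1$ is required if $\lambda_n=0$. It stands for the dominant weight $(\lambda_1,\dots,\lambda_{n-1},s\lambda_n)$ of type ${\tt D}_n$. The dominant weights of type ${\tt B}_n$ are the rows of size $n$. In both types the spin weights are the half-integral ones. For a half-integral step put $\beta^{\tt D}(\sigma)=1$, and for an integral step put
$$
\beta^{\tt D}(\sigma)=\begin{cases}
1-t&\text{if $\sigma$ is full and $e=0$,}\\
(1-t^{e+1})(1+t^e)&\text{if $\sigma$ is full and $e>0$,}\\[2pt]
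1-\dfrac{(1-t)t^e}{1-t^{m_j(\nu)}}&\text{if $\sigma$ turns at $j\ge1$,}\\[6pt]
1&\text{otherwise.}
\end{cases}
$$
\begin{dfn}
A pattern of type ${\tt D}_n$ consists of signed rows $(\lambda^k,s_k)$ of size $k$ and rows $\nu^k$ of size $k-1$, for $1\le k\le n$, such that each $\sigma_k=(\lambda^{k-1}\prec\nu^k\prec\lambda^k)$ is a step. Here $\lambda^0=\emptyset$ and $s_0=1$. We set
$$
\wt(T)=\sum_{k=1}^ns_{k-1}s_k(\deg\sigma_k)\,\epsilon_k,\qquad
\Psi_T=\prod_{k=1}^n\psi(\sigma_k)\beta^{\tt D}(\sigma_k).
$$
For a dominant weight $\lambda$ of type ${\tt D}_n$, the set $\Pat(\lambda)$ consists of the patterns for which $(\lambda^n,s_n)$ stands for $\lambda$.

For a dominant weight $\lambda$ of type ${\tt B}_n$, the set $\Pat(\lambda)$ consists of the pairs $T=(T',\lambda)$, where $T'$ is a pattern of type ${\tt D}_n$ with $\lambda^n\prec\lambda$. We set $\wt(T)=\wt(T')$ and $\Psi_T=\hat\psi_{\lambda/\lambda^n}\Psi_{T'}$.
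\end{dfn}
These are the orthogonal patterns of Gelfand and Tsetlin, with the weights used by Proctor \cite{P}.

\subsection{Patterns of type ${\tt G}_2$}\label{suseG}
Let $\alpha_1$ be the short and $\alpha_2$ the long simple root of $\Phi^\vee$. The long roots form a system of type ${\tt A}_2$, with simple roots $3\alpha_1+\alpha_2$, $\alpha_2$ and fundamental weights $\varpi_1=2\alpha_1+\alpha_2$, $\varpi_2=\alpha_1+\alpha_2$. The dominant weights of ${\tt G}_2$ are the $\lambda=\lambda_1\varpi_1+\lambda_2\varpi_2$ with $(\lambda_1,\lambda_2)\in\Lambda_2$, and we identify $\lambda$ with this partition.
\begin{dfn}
The set $\Pat(\lambda)$ consists of the pairs $T=(T_1,T_2)$ of semistandard tableaux with entries in $\{1,2,3\}$ such that $T_1$ has shape $\lambda$ and $T_2$ has shape $(k_1+k_2,k_2)$, where $k_i$ is the number of entries $i$ in $T_1$. If $T_2$ has $n_i$ entries $i$, we set
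$$
\wt(T)=(n_1-n_2)\varpi_1+(n_2-n_3)\varpi_2,\qquad \Psi_T=\beta^{\tt G}(T_1)\,\psi_{T_1}\psi_{T_2},
$$
where
$$
\beta^{\tt G}(T_1)=\begin{cases}1-t^2&\text{if $\lambda_2>0$ and $k_1k_2=0$,}\\
1-t^3&\text{if $\lambda_1>\lambda_2=0$ and $k_1=k_2=0$,}\\ 1&\text{otherwise.}\end{cases}
$$
\end{dfn}

\section{Sums over sign changes}\label{seSigns}
A polynomial of type ${\tt BC}_n$ is a weighted sum of $2^n$ polynomials of type ${\tt A}$. We remove two horizontal strips from each of them and show that, after summation, the error terms reduce to a single explicit one.

\subsection{Two identities in type ${\tt A}$}
Let $x=(x_1,\dots,x_n)$, let $x^{(i)}$ be this list with $x_i$ omitted, and put $C_i=\prod_{k\ne i}c(x_k,x_i)$.
\begin{lemma}\label{leOmit}
For $\kappa\in\Lambda_n$,
\begin{equation}\label{eqOmit}
\sum_{i=1}^nC_i\,\PA_\kappa(x^{(i)})=[n-\ell(\kappa)]\,\PA_\kappa(x).
\end{equation}
For every partition $\lambda$ and further variables $y$,
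\begin{equation}\label{eqOmit2}
(1-t)\sum_{i=1}^nC_i\,\PA_\lambda(x^{(i)},y)=\sum_{\kappa\in\Lambda_n}(1-t^{n-\ell(\kappa)})\,\PA_{\lambda/\kappa}(y)\,\PA_\kappa(x).
\end{equation}
\end{lemma}
\begin{proof}
If $\ell(\kappa)=n$, both sides of \eqref{eqOmit} vanish. Otherwise group the terms of \eqref{eqA} according to $i=w(n)$. The normalizing factors of $\kappa$ in $n$ and in $n-1$ variables have quotient $[n-\ell(\kappa)]$, which gives \eqref{eqOmit}. Together with \eqref{eqMac} this implies \eqref{eqOmit2}.
\end{proof}

The next identity is the usual decomposition into wanted and unwanted terms in the algebraic Bethe ansatz for deformed bosons; see \cite{Ts} for the link between that model and Hall-Littlewood polynomials. We include a direct proof.
\begin{lemma}\label{leStrip}
For $\nu\in\Lambda_n$ and a single variable $y$,
$$
\sum_{\kappa\in\Lambda_n}\hat\psi_{\nu/\kappa}\,y^{|\nu|-|\kappa|}\PA_\kappa(x)
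=\prod_{k=1}^nc(x_k,y)\,\PA_\nu(x)+\sum_{i=1}^n\frac{(1-t)y}{y-x_i}\,C_i\,\PA_\nu(x^{(i)},y).
$$
\end{lemma}
\begin{proof}
We compute $F=\PA_{\nu+1}(x,y)/(x_1\cdots x_n)$ in two ways. The partition $\nu+1$ has exactly $n$ parts, so \eqref{eqOmit} in $n+1$ variables gives
$$
F=\prod_kc(x_k,y)\,\PA_\nu(x)+\sum_ic(y,x_i)\,\frac y{x_i}\,C_i\,\PA_\nu(x^{(i)},y).
$$
Now expand $F$ by \eqref{eqMac}. A partition interlacing $\nu+1$ has $n$ or $n-1$ parts. Those with $n$ parts are the $\kappa+1$ with $\kappa\in\Lambda_n$, $\kappa\prec\nu$, and they contribute the left hand side of the lemma. Those with $n-1$ parts are the $\pi+1$ with $\pi\in\Lambda_{n-1}$, $\pi\prec\nu$. They have the coefficient $\psi_{\nu/\pi}\,y^{|\nu|-|\pi|+1}$, and by \eqref{eqOmit}
$$
\PA_{\pi+1}(x)/(x_1\cdots x_n)=\sum_i\bar x_i\,C_i\,\PA_\pi(x^{(i)}).
$$
So they contribute $\sum_i(y/x_i)\,C_i\,\PA_\nu(x^{(i)},y)$. The lemma follows from $(c(y,x_i)-1)\,y/x_i=(1-t)y/(y-x_i)$.
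\end{proof}

\subsection{The polynomials of type ${\tt BC}_n$}
Let $a,b$ be two more parameters and put
$$
g(z)=\frac{(1-a\bar z)(1-b\bar z)}{1-\bar z^2}=\frac{z-(a+b)+ab\bar z}{z-\bar z}.
$$
The second expression shows that
\begin{equation}\label{eqg}
g+\bar g=1-ab,\qquad \bar zg+z\bar g=a+b-ab(z+\bar z).
\end{equation}
The function $\Delta_n=\prod_ig(x_i)\prod_{i<k}c(x_k,\bar x_i)$ is symmetric in $x_1,\dots,x_n$. For a function $f$ and for $\lambda\in\Lambda_n$ define
$$
\cs_nf=\sum_{\eta\in\{\pm1\}^n}(\Delta_nf)(x_1^{\eta_1},\dots,x_n^{\eta_n}),\qquad
R_\lambda=\cs_n\PA_\lambda,\qquad K_\lambda=\frac{R_\lambda}{(ab;t)_{n-\ell(\lambda)}}.
$$
The $K_\lambda$ are the Hall-Littlewood polynomials of type ${\tt BC}_n$. In types ${\tt B}_n$ and ${\tt C}_n$ one has $W_\lambda(t)=(-t;t)_{m_0(\lambda)}\prod_{j\ge0}[m_j(\lambda)]!$. Summing first over $S_n$ in \eqref{eqHL}, we find for $\lambda\in\Lambda_n$:
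\begin{equation}\label{eqSpecial}
K_\lambda=\PC_\lambda\ \text{ if }a+b=0,\ ab=-t;\qquad K_\lambda=\PB_\lambda\ \text{ if }(a,b)=(t,-1).
\end{equation}

\begin{lemma}\label{leCancel}
Let $\varphi$ be a rational function of one variable such that $g(v)\varphi(v)$ changes sign under $v\mapsto\bar v$. Then $\cs_n\bigl(\varphi(x_i)\,C_i\,F(x^{(i)})\bigr)=0$ for every $i$ and every rational function $F$.
\end{lemma}
\begin{proof}
We have $\Delta_nC_i=g(x_i)\,\Delta_{n-1}(x^{(i)})\prod_{k\ne i}c(x_k,x_i)c(x_k,\bar x_i)$. The last product is invariant under $x_i\mapsto\bar x_i$, so the terms with $\eta_i=1$ and $\eta_i=-1$ cancel.
\end{proof}

\subsection{Removing one variable}
Let now $x=(x_1,\dots,x_{n-1})$ and $z=x_n$. For rows $\lambda$ of size $n$ and $\kappa$ of size $n-1$ put
$$
H_{\lambda/\kappa}(z)=\sum_{\nu\text{ of size }n-1}\hat\psi_{\lambda/\nu}\,\hat\psi_{\nu/\kappa}\,z^{|\lambda|-2|\nu|+|\kappa|}.
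$$
In this sum $\hat\psi_{\lambda/\nu}=\psi_{\lambda/\nu}$. Adding $h$ to all three rows shows that
\begin{equation}\label{eqShift}
H_{(\lambda+h)/(\kappa+h)}=z^hH_{\lambda/\kappa}.
\end{equation}
For integral rows we also put
$$
S_{\lambda/\kappa}(z)=\PA_{\lambda/\kappa}(\bar z,z)=\sum_{\sigma}\psi(\sigma)z^{\deg\sigma},
$$
the sum being over all steps $\sigma=(\kappa\prec\nu\prec\lambda)$ with $\nu\in\Lambda_n$. By symmetry, $\bar S_{\lambda/\kappa}=S_{\lambda/\kappa}$.

\begin{proposition}\label{prRational}
For $\lambda\in\Lambda_n$,
$$
R_\lambda(x,z)=\sum_{\kappa\in\Lambda_{n-1}}\Bigl(gH_{\lambda/\kappa}+\bar g\bar H_{\lambda/\kappa}+ab\,(1-t^{n-1-\ell(\kappa)})\,S_{\lambda/\kappa}\Bigr)R_\kappa(x).
$$
\end{proposition}
For $ab=0$ this is a form of the double-row branching rule of \cite{WZ,DE2}.
\begin{proof}
Take Lemma~\ref{leStrip} in $n-1$ variables with $y=\bar z$ (it is trivial for $n=1$), multiply by $\psi_{\lambda/\nu}z^{|\lambda|-|\nu|}$ and sum over $\nu\in\Lambda_{n-1}$. By \eqref{eqMac},
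$$
\sum_\kappa H_{\lambda/\kappa}\PA_\kappa(x)=\prod_kc(x_k,\bar z)\,\PA_\lambda(x,z)+\sum_i\frac{1-t}{1-zx_i}\,C_i\,\PA_\lambda(x^{(i)},\bar z,z).
$$
Multiply by $g(z)$, add the same identity with $z$ and $\bar z$ exchanged, and apply $\cs_{n-1}$. Since $\Delta_n=\Delta_{n-1}\,g(z)\prod_kc(x_k,\bar z)$, we obtain
\begin{equation}\label{eqError}
\sum_\kappa(gH_{\lambda/\kappa}+\bar g\bar H_{\lambda/\kappa})R_\kappa
=R_\lambda+(1-t)\,\cs_{n-1}\sum_i\theta(x_i)\,C_i\,\PA_\lambda(x^{(i)},\bar z,z),
\end{equation}
where, by \eqref{eqg},
$$
\theta(v)=\frac{g(z)}{1-zv}+\frac{g(\bar z)}{1-\bar zv}=-ab+\frac{(1-av)(1-bv)}{(1-zv)(1-\bar zv)}.
$$
The function
$$
g(v)\bigl(\theta(v)+ab\bigr)=\frac{(1-av)(1-bv)(1-a\bar v)(1-b\bar v)}{(v-\bar v)(v+\bar v-z-\bar z)}
$$
changes sign under $v\mapsto\bar v$. By Lemma~\ref{leCancel} we may therefore replace $\theta(x_i)$ by $-ab$ in \eqref{eqError}. By \eqref{eqOmit2} the last term of \eqref{eqError} then equals $-ab\sum_\kappa(1-t^{n-1-\ell(\kappa)})S_{\lambda/\kappa}R_\kappa$.
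\end{proof}

\section{Local computations}\label{seLocal}
The coefficients in Proposition~\ref{prRational} still contain the denominator $z-\bar z$. We will see that the division only involves the initial run of columns of $\lambda/\kappa$ having a single box. The fillings of this run are words in two letters.

\subsection{Words in two letters}
Fix $r\ge1$ and parameters $u_1,\dots,u_{r-1}$. The {\it value} of a word $w_1\dots w_r\in\{+,-\}^r$ is the product of the following factors: $z$ for each letter $+$, $\bar z$ for each letter $-$, and
$$
1-u_j\ \text{ for each $j$ with }w_jw_{j+1}=+-,\qquad 1-tu_j\ \text{ for each $j$ with }w_jw_{j+1}=-+.
$$
Let $f_+$ and $f_-$ be the sums of the values of the words starting with $+$ and with $-$. For $1\le j<r$ let $N_j$ be the sum of the values of the words starting with exactly $j$ letters $-$, with the factor $1-tu_j$ left out. Finally put
$$
M=\sum_{j=1}^{r-1}u_1\cdots u_j\,N_j .
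$$
\begin{lemma}\label{leWords}
The following identities hold:
$$
\text{\rm i) }f_-+tM=\bar z^2(f_++M),\qquad
\text{\rm ii) }\bar f_+=f_--(1-t)M,\qquad
\text{\rm iii) }\bar f_-=f_++(1-t)M.
$$
\end{lemma}
\begin{proof}
For $r=1$ we have $f_+=z$, $f_-=\bar z$ and $M=0$, and the claims are clear. Let $r>1$, and let primes refer to words of length $r-1$ with parameters $u_2,\dots,u_{r-1}$. Removing the first letter gives
$$
f_+=z\bigl(f'_++(1-u_1)f'_-\bigr),\qquad f_-=\bar z\bigl(f'_-+(1-tu_1)f'_+\bigr),\qquad M=u_1\bar z\,(f'_++M').
$$
By induction,
$$
f_--\bar z^2f_+=u_1\bar z\,(f'_--tf'_+)=u_1\bar z\,(\bar z^2-t)(f'_++M')=(\bar z^2-t)M,
$$
which is i). Next we apply the bar to the first two recursions and insert ii) and iii) for length $r-1$:
\begin{align*}
\bar f_+&=\bar z\bigl(f'_-+(1-u_1)f'_+-u_1(1-t)M'\bigr)=f_--(1-t)\,u_1\bar z\,(f'_++M'),\\
\bar f_-&=z\bigl(f'_++(1-tu_1)f'_-+tu_1(1-t)M'\bigr)=f_++(1-t)\,u_1z\,(f'_-+tM').
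\end{align*}
The first line is ii). The second is iii), because $u_1z(f'_-+tM')=u_1\bar z(f'_++M')=M$ by i).
\end{proof}

\begin{lemma}\label{leDivide}
We have $\ gf_++\bar g\bar f_+=f_++f_-+(t+ab)M-(a+b)\,\bar z\,(f_++M)$.
\end{lemma}
\begin{proof}
By i) and ii), $\bar f_+-f_+=(\bar z^2-1)(f_++M)$. Further, $(\bar z^2-1)\bar g=\bar z^2-(a+b)\bar z+ab$. Using \eqref{eqg} we get
$$
gf_++\bar g\bar f_+=(1-ab)f_++\bigl(\bar z^2-(a+b)\bar z+ab\bigr)(f_++M).
$$
Now replace $\bar z^2(f_++M)$ by $f_-+tM$.
\end{proof}

\subsection{The branching rule in type ${\tt BC}_n$}
For an integral step $\sigma=(\kappa\prec\nu\prec\lambda)$ define
$$
\beta(\sigma;z)=\begin{cases}
(1-t^{e+1})(1-ab\,t^e)&\text{if $\sigma$ is full,}\\
1-(a+b)\,t^e\bar z&\text{if $\sigma$ turns at $0$,}\\[2pt]
1+t^e\,\dfrac{t+ab-(a+b)\bar z}{1-t^{m_j(\nu)}}&\text{if $\sigma$ turns at $j\ge1$,}\\[6pt]
1&\text{otherwise.}
\end{cases}
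$$
\begin{theorem}\label{thBC}
For $\lambda\in\Lambda_n$,
$$
K_\lambda(x_1,\dots,x_{n-1},z)=\sum_{\sigma}\psi(\sigma)\,\beta(\sigma;z)\,z^{\deg\sigma}\,K_\kappa(x_1,\dots,x_{n-1}),
$$
where the sum is over all steps $\sigma=(\kappa\prec\nu\prec\lambda)$ with $\kappa\in\Lambda_{n-1}$ and $\nu\in\Lambda_n$.
\end{theorem}
\begin{proof}
Fix $\kappa$ and drop the index $\lambda/\kappa$. We may assume that there is a step from $\kappa$ to $\lambda$, since otherwise $H=S=0$. Put $m=n-1-\ell(\kappa)$ and $u=t^m$. Proposition~\ref{prRational} attaches to $K_\kappa$ the coefficient
$$
Q=\frac{(ab;t)_m}{(ab;t)_{n-\ell(\lambda)}}\bigl(gH+\bar g\bar H+ab(1-u)S\bigr).
$$
By \eqref{eqHat}, $H$ is obtained from $S$ by multiplying by $1-u$ the terms with a $-$ in the first column. This also removes the terms with $\ell(\nu)=n$, because they only occur when $u=1$. We distinguish three cases according to the first column of $\lambda/\kappa$.

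\smallskip
1) {\it It is empty.} Then $H=S$ and $n-\ell(\lambda)=m+1$. By \eqref{eqg} the bracket is $(1-ab\,u)S$, so $Q=S$.

\smallskip
2) {\it It has two boxes.} Then $H=(1-u)S$ and $e=n-\ell(\lambda)=m-1$. The bracket is $(1-u)S$, so $Q=(1-t^{e+1})(1-ab\,t^e)S$.

\smallskip
3) {\it It has one box.} Then $n-\ell(\lambda)=m$, so $Q$ is equal to the bracket. We first factor $S$ and $H$. A {\it filling} of $\lambda/\kappa$ puts $-$ above $+$ in each column with two boxes, and an arbitrary sign in each column with one box. Give a filling the coefficient $\prod_{j\ge1}\phi_j$, where $\phi_j$ is the product of those of the following two factors that apply:
\begin{align*}
&1-t^{m_j(\kappa)}&&\text{if column $j+1$ contains $-$ and column $j$ does not,}\\
&1-t^{m_j(\lambda)+1}&&\text{if column $j+1$ contains $+$ and column $j$ does not.}
\end{align*}
For the filling of a step $\sigma$ this coefficient is $\psi(\sigma)$. A filling fails to come from a step exactly when $\kappa$ together with the boxes marked $-$ is not a Young diagram. In that case a factor of the first kind occurs with $m_j(\kappa)=0$, and it vanishes. So we may sum over all fillings.

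Let $r$ be maximal such that each of the columns $1,\dots,r$ has one box. For $1\le j<r$ we have $m_j(\lambda)=m_j(\kappa)$. With $u_j=t^{m_j(\kappa)}$, the factors $\phi_1,\dots,\phi_{r-1}$ are therefore those in the value of the word in the first $r$ columns. The factor $\phi_r$ does not depend on this word. Indeed, it is $1$ if column $r+1$ is empty. If that column has two boxes, then $m_r(\lambda)+1=m_r(\kappa)$, and $\phi_r=1-t^{m_r(\kappa)}$ for either sign in column $r$. Let $\Xi(z)$ be the sum, over the fillings of the columns after $r$, of $\prod_{j\ge r}\phi_j$ times the corresponding power of $z$. Then
$$
S=\Xi\,(f_++f_-),\qquad H=\Xi\,\bigl(f_++(1-u)f_-\bigr)=(1-u)S+u\,\Xi f_+ .
$$
The sum $f_++f_-$ is nonzero, and it is bar invariant by Lemma~\ref{leWords}. Hence $\bar\Xi=\Xi$. Now \eqref{eqg} and Lemma~\ref{leDivide} give
\begin{align*}
Q&=(1-u)S+u\,\Xi\,(gf_++\bar g\bar f_+)\\
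&=S-(a+b)\,u\bar z\,\Xi f_++\bigl(t+ab-(a+b)\bar z\bigr)\sum_{j=1}^{r-1}uu_1\cdots u_j\,\Xi N_j .
\end{align*}
The steps turning at $0$ contribute $\Xi f_+$ to $S$. Those turning at $j\ge1$ contribute $(1-tu_j)\Xi N_j$, and for them $tu_j=t^{m_j(\nu)}$. Finally, for $0\le j<r$,
$$
uu_1\cdots u_j=t^{n-1-\kappa'_{j+1}}=t^{n-\lambda'_{j+1}}=t^e .
$$
Thus $Q=\sum_\sigma\psi(\sigma)\beta(\sigma;z)z^{\deg\sigma}$ in this case too.
\end{proof}

By induction on $n$, starting from $K_\emptyset=1$ in zero variables, we get a tableau formula for arbitrary parameters.
\begin{corollary}\label{coBC}
With the patterns of Definition~\ref{dfC},
$$
K_\lambda(x_1,\dots,x_n)=\sum_{T\in\Pat(\lambda)}x^{\wt(T)}\prod_{k=1}^n\psi(\sigma_k)\,\beta(\sigma_k;x_k).
$$
\end{corollary}

\section{From branching rules to the formula}\label{seGlobal}
In type ${\tt C}_n$, Corollary~\ref{coBC} is the formula we want. The orthogonal types need more work. We have to include the spin weights and to separate the two signs in type ${\tt D}_n$. In type ${\tt B}_n$ the corollary produces monomials whose coefficients vanish at $t=0$, and we avoid these by passing to the subsystem of long roots. The same idea works for ${\tt G}_2$.

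\subsection{From ${\tt D}_n$ to ${\tt D}_{n-1}$}
Write $\PD_{\lambda,s}$ for the polynomial attached to a signed row; for $n=1$ it is $x_1^{s\lambda_1}$. Put $E^\pm_\lambda=\PD_{\lambda,1}\pm\PD_{\lambda,-1}$ if $\lambda_n>0$, and $E^+_\lambda=\PD_{\lambda,1}$ if $\lambda_n=0$.

Consider the sum of the values of $\prod_{i<k}c(x_k,\bar x_i)\,\PA_\lambda(x)$ at the points $(x_1^{\eta_1},\dots,x_n^{\eta_n})$ with $\eta_1\cdots\eta_n=s$. If $\lambda_n>0$ it equals $\PD_{\lambda,s}$. For $s=1$ this is \eqref{eqHL}, and the case $s=-1$ follows by applying the diagram automorphism $x_n\mapsto\bar x_n$. If $m=m_0(\lambda)>0$, the sum equals $\frac12(-1;t)_m\PD_{\lambda,1}$ for either $s$, because the Poincar\'e polynomial of type ${\tt D}_m$ is $\frac12(-1;t)_m[m]!$. Since $g=1$ for $(a,b)=(1,-1)$, it follows that
\begin{equation}\label{eqD1}
E^+_\lambda=K_\lambda\qquad\text{for $\lambda\in\Lambda_n$ and }(a,b)=(1,-1).
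\end{equation}
In the three cases
$$
(h,\varepsilon;a,b)=(\tfrac12,+;1,0),\qquad(\tfrac12,-;-1,0),\qquad(1,-;0,0)
$$
we have $g(z)=z^h/(z^h+\varepsilon z^{-h})$ and $g(\bar z)=\varepsilon z^{-h}/(z^h+\varepsilon z^{-h})$. The same description then gives
\begin{equation}\label{eqD2}
E^\varepsilon_\lambda=\prod_{i=1}^n(x_i^h+\varepsilon x_i^{-h})\ R_{\lambda-h}\qquad\text{whenever }\lambda-h\in\Lambda_n .
\end{equation}

\begin{proposition}\label{prD}
For a signed row $(\lambda,s)$ of size $n\ge2$,
$$
\PD_{\lambda,s}(x,z)=\sum\psi(\sigma)\,\beta^{\tt D}(\sigma)\,z^{ss'\deg\sigma}\,\PD_{\kappa,s'}(x),
$$
summed over the signed rows $(\kappa,s')$ and the rows $\nu$, both of size $n-1$, such that $\sigma=(\kappa\prec\nu\prec\lambda)$ is a step.
\end{proposition}
\begin{proof}
Suppose first that $\lambda_n=0$, and apply Theorem~\ref{thBC} to \eqref{eqD1}. Every $\nu$ has at most $n-1$ parts, and $\beta=\beta^{\tt D}$ because $e>0$. If $\kappa_{n-1}>0$, the first column of $\lambda/\kappa$ is empty, and the coefficient of $E^+_\kappa=\PD_{\kappa,1}+\PD_{\kappa,-1}$ is $S_{\lambda/\kappa}$. It is bar invariant, so we may invert $z$ in front of $\PD_{\kappa,-1}$. This is the claim.

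Suppose now that $\lambda_n>0$. In the three cases of \eqref{eqD2} we have $ab=0$, so Proposition~\ref{prRational} and \eqref{eqShift} give
$$
E^\varepsilon_\lambda=\sum_{\kappa_{n-1}>0}(H_{\lambda/\kappa}+\varepsilon\bar H_{\lambda/\kappa})\,E^\varepsilon_\kappa .
$$
The remaining case is $\varepsilon=+$ with $\lambda$ integral. Here we use \eqref{eqD1}, with Proposition~\ref{prRational} for $\kappa_{n-1}>0$ and case 2) of the proof of Theorem~\ref{thBC} for $\kappa_{n-1}=0$:
$$
E^+_\lambda=\sum_{\kappa_{n-1}>0}(H_{\lambda/\kappa}+\bar H_{\lambda/\kappa})\,E^+_\kappa+2(1-t)\sum_{\kappa_{n-1}=0}S_{\lambda/\kappa}\,E^+_\kappa .
$$
From $\PD_{\lambda,s}=\frac12(E^+_\lambda+sE^-_\lambda)$ we obtain
$$
\PD_{\lambda,s}=\sum_{\kappa_{n-1}>0}\bigl(H_{\lambda/\kappa}\PD_{\kappa,s}+\bar H_{\lambda/\kappa}\PD_{\kappa,-s}\bigr)+(1-t)\sum_{\kappa_{n-1}=0}S_{\lambda/\kappa}\PD_{\kappa,1},
$$
where the last sum is absent for half-integral $\lambda$. In the first sum $\hat\psi=\psi$ and $\beta^{\tt D}=1$, since an integral step occurring there has a positive first column. In the second sum all steps are full with $e=0$ and $\ell(\nu)=n-1$, and $z$ may be replaced by $z^s$.
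\end{proof}

\subsection{From ${\tt B}_n$ to ${\tt D}_n$}
The next statement is a Hall-Littlewood counterpart of the connection formulas of Rains for Koornwinder polynomials \cite[\S5]{R}. We derive it from the lemmas above.
\begin{proposition}\label{prB}
For every row $\lambda$ of size $n$ we have $\PB_\lambda=\sum_\kappa\hat\psi_{\lambda/\kappa}E^+_\kappa$, summed over the rows $\kappa\prec\lambda$ of size $n$.
\end{proposition}
\begin{proof}
For $\nu\in\Lambda_n$, apply $\cs_n$ to Lemma~\ref{leStrip} with $y=1$:
\begin{equation}\label{eqB}
\sum_\kappa\hat\psi_{\nu/\kappa}R_\kappa=\cs_n\Bigl(\prod_kc(x_k,1)\,\PA_\nu\Bigr)+(1-t)\,\cs_n\sum_i\frac{C_i}{1-x_i}\,\PA_\nu(x^{(i)},1).
\end{equation}
The product $\prod_kc(x_k,1)$ is the contribution of the short roots to \eqref{eqHL}.

If $\lambda$ is half-integral, take $\nu=\lambda-\frac12$ and $(a,b)=(1,0)$. The function $g(v)/(1-v)=1/(\bar v-v)$ changes sign under $v\mapsto\bar v$, so the last term of \eqref{eqB} vanishes by Lemma~\ref{leCancel}. After multiplication by $\prod_i(x_i^{1/2}+x_i^{-1/2})$ the right hand side becomes $\PB_\lambda$, and \eqref{eqD2} gives the claim.

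If $\lambda$ is integral, take $\nu=\lambda$ and $(a,b)=(1,-1)$, so that $g=1$. By \eqref{eqSpecial} the first term on the right of \eqref{eqB} is $(-t;t)_{n-\ell(\lambda)}\PB_\lambda$. By Lemma~\ref{leCancel} we may replace $1/(1-x_i)$ by $\frac12$ in the second term. Writing $m=n-\ell(\kappa)$, we get from \eqref{eqOmit2} and \eqref{eqD1}
$$
(-t;t)_{n-\ell(\lambda)}\PB_\lambda=\sum_\kappa\Bigl(\hat\psi_{\lambda/\kappa}-\tfrac12(1-t^m)\psi_{\lambda/\kappa}\Bigr)(-1;t)_m\,E^+_\kappa .
$$
If $\ell(\kappa)=\ell(\lambda)$, the coefficient of $E^+_\kappa$ is $\frac12(1+t^m)(-1;t)_m\psi_{\lambda/\kappa}=(-t;t)_m\hat\psi_{\lambda/\kappa}$. If $\ell(\kappa)=\ell(\lambda)-1$, it is $\frac12(-1;t)_m\hat\psi_{\lambda/\kappa}=(-t;t)_{m-1}\hat\psi_{\lambda/\kappa}$. In both cases it equals $(-t;t)_{n-\ell(\lambda)}\hat\psi_{\lambda/\kappa}$.
\end{proof}

\subsection{From ${\tt G}_2$ to ${\tt A}_2$}
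We keep the notation of section~\ref{suseG}, and write $P^{\rm long}_{k_1,k_2}$ for the Hall-Littlewood polynomial of the system of long roots with highest weight $k_1\varpi_1+k_2\varpi_2$.
\begin{proposition}\label{prG}
We have $\PG_\lambda=\sum_{T_1}\beta^{\tt G}(T_1)\,\psi_{T_1}\,P^{\rm long}_{k_1,k_2}$, summed over the semistandard tableaux $T_1$ of shape $\lambda$ with entries in $\{1,2,3\}$.
\end{proposition}
\begin{proof}
We may assume $\lambda\ne0$. Let $W'$ be the Weyl group of the long roots, let $y_i=x^{\varpi_i}$, and put
$$
\cl f=\sum_{w\in W'}w\Bigl(f\prod_{\gamma>0\text{ long}}\frac{1-tx^{-\gamma}}{1-x^{-\gamma}}\Bigr).
$$
We have $W=W'\sqcup W's_{\alpha_1}$. The reflection $s_{\alpha_1}$ exchanges $y_1$ and $y_2$ and permutes the positive long roots. The positive short roots $\varpi_1-\varpi_2,\varpi_1,\varpi_2$ contribute $c(y_1,y_2)c(y_1,1)c(y_2,1)$ to \eqref{eqHL}. Summing first over $\{1,s_{\alpha_1}\}$ gives
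$$
N\,\PG_\lambda=\cl\bigl(c(y_1,1)c(y_2,1)\,\PA_\lambda(y_1,y_2)\bigr),
$$
where $N=1$ if $\lambda_2>0$ and $N=1+t$ if $\lambda_2=0$. Since $N=[3-\ell(\lambda)]$, equation \eqref{eqOmit} shows that the argument of $\cl$ equals
$$
N\,\PA_\lambda(y_1,y_2,1)-c(y_1,y_2)c(1,y_2)\,\PA_\lambda(y_1,1)-c(y_2,y_1)c(1,y_1)\,\PA_\lambda(y_2,1).
$$

We claim that $\cl\bigl(c(y_1,y_2)c(1,y_2)f(y_1)\bigr)=t\,\cl\bigl(f(y_1)\bigr)$ for every $f$. The reflection $s_{\alpha_2}$ fixes $y_1$, exchanges $p=y_2$ and $r=y_1/y_2$, and permutes the positive long roots other than $\alpha_2$. The root $\alpha_2$ contributes $c(p,r)$. As $c(p,r)+c(r,p)=1+t$, it suffices to check that
$$
c(r,1)c(1,p)c(p,r)+c(p,1)c(1,r)c(r,p)=t(1+t).
$$
After clearing denominators this is the identity
$$
(r-t)(1-tp)(p-tr)-(p-t)(1-tr)(r-tp)=(t+t^2)(r-1)(1-p)(p-r),
$$
which one verifies by expanding. The claim also holds with $y_1$ and $y_2$ exchanged, because $\cl$ commutes with $s_{\alpha_1}$. Hence
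$$
\PG_\lambda=\cl\Bigl(\PA_\lambda(y_1,y_2,1)-\frac tN\,\PA_\lambda(y_1,0,1)-\frac tN\,\PA_\lambda(0,y_2,1)\Bigr).
$$
Expand by Macdonald's formula. A tableau $T_1$ contributes $(1-dt/N)\,\psi_{T_1}\cl(y_1^{k_1}y_2^{k_2})$, where $d$ is the number of zeros among $k_1,k_2$. By \eqref{eqHL}, $\cl(y_1^{k_1}y_2^{k_2})=[d+1]!\,P^{\rm long}_{k_1,k_2}$. It remains to evaluate $(1-dt/N)[d+1]!$. For $d=0$ it is $1$. For $d=1$ it is $1-t^2$ if $\lambda_2>0$, and $1$ if $\lambda_2=0$. The case $d=2$ forces $\lambda_2=0$ and gives $1-t^3$. These are the values of $\beta^{\tt G}$.
\end{proof}

\subsection{The sum over patterns}
\begin{theorem}\label{thMain}
Let $\Phi^\vee$ be of type ${\tt B}_n$, ${\tt C}_n$, ${\tt D}_n$ or ${\tt G}_2$. For all dominant $\lambda$ and $\mu$,
$$
P_\lambda=\sum_{T\in\Pat(\lambda)}\Psi_T(t)\,x^{\wt(T)},\qquad
L_{\lambda,\mu}(q)=q^{\langle\rho,\lambda+\mu\rangle}\sum_{\substack{T\in\Pat(\lambda)\\ \wt(T)=\mu}}\Psi_T(q^{-1}).
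$$
The second sum has exactly $\dim V(\lambda)_\mu$ terms. In types ${\tt C}_n$ and ${\tt G}_2$, and for the spin weights of ${\tt B}_n$ and ${\tt D}_n$, each $\Psi_T(t)$ is a product of factors $1-t^m$. In the remaining cases there are in addition at most $n-1$ factors $1+t^e$ or $1-t^m-(1-t)t^e$. Here $m,e\ge1$.
\end{theorem}
\begin{proof}
For $a+b=0$ and $ab=-t$ we have $\beta=\beta^{\tt C}$, so the formula for $P_\lambda$ in type ${\tt C}_n$ follows from Corollary~\ref{coBC} and \eqref{eqSpecial}. In type ${\tt D}_n$ it follows from Proposition~\ref{prD} by induction, starting from $\PD_{\lambda,s}=x_1^{s\lambda_1}$ for $n=1$. Proposition~\ref{prB} then gives type ${\tt B}_n$. In type ${\tt G}_2$ we combine Proposition~\ref{prG} with Macdonald's formula for $P^{\rm long}_{k_1,k_2}=\PA_{(k_1+k_2,k_2)}(y_1,y_2/y_1,1/y_2)$. Taking the coefficient of $x^\mu$ gives the formula for $L_{\lambda,\mu}$.

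By the definitions, a factor which is not of the form $1-t^m$ with $m\ge1$ can only come from $\beta^{\tt D}(\sigma_k)$ for an integral step with $2\le k\le n$. A full step with $e\ge1$ contributes one factor $1+t^e$. A step turning at $j\ge1$ replaces one factor $1-t^m$ of $\psi(\sigma_k)$ by $1-t^m-(1-t)t^e$. Its first column is negative, so $\ell(\lambda^k)=\ell(\nu^k)\le k-1$ and again $e\ge1$.

In particular $\Psi_T(0)=1$ for all $T$. Setting $t=0$ shows that there are $\dim V(\lambda)_\mu$ patterns of weight $\mu$.
\end{proof}
\begin{rem}
The polynomial of a reducible root system is the product of those of its components. Together with Macdonald's formula, the theorem therefore covers all semisimple groups without factors of type ${\tt E}$ or ${\tt F}$.
\end{rem}

\section{The number of terms and LS-galleries}\label{seLS}
We now make precise in what sense the formula is as short as possible, and compare it with \eqref{eqGL} in some examples.

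\subsection{Minimal length}
Call a Laurent polynomial in $q$ {\it monic} if its highest coefficient is $1$. The summands in Theorem~\ref{thMain} are monic. So are the terms $q^i(q-1)^j$ obtained by multiplying out \eqref{eqGL}.
\begin{corollary}\label{coMinimal}
Every expression of $L_{\lambda,\mu}$ as a sum of monic Laurent polynomials has at least as many terms as the sum in Theorem~\ref{thMain}. The outer sum in \eqref{eqGL} is strictly longer than the sum in Theorem~\ref{thMain} whenever it contains a gallery which is not an LS-gallery.
\end{corollary}
\begin{proof}
We may assume $V(\lambda)_\mu\ne0$. By the theorem, the highest coefficient of $L_{\lambda,\mu}$ is $\dim V(\lambda)_\mu$. In a sum of monic Laurent polynomials the highest coefficient is the number of summands of maximal degree, which proves the first claim. The second follows from the character formula in \cite[\S8]{GL}, according to which there are $\dim V(\lambda)_\mu$ LS-galleries with target $\mu$.
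\end{proof}

\subsection{Examples}
\begin{exam}
In type ${\tt C}_n$ take $\lambda=\epsilon_1+\epsilon_2$ and $\mu=0$. The positively folded one-skeleton galleries correspond to the $n(n-1)$ positive short roots. There are only $n-1$ patterns, namely the columns with entries $\bar k,k$ for $2\le k\le n$. The coefficient of $x^0$ in $P_\lambda$ is
$$
(1-t^2)+(1-t^4)+\dots+(1-t^{2n-2}).
$$
\end{exam}
\begin{exam}
In type ${\tt D}_n$, $n\ge3$, take again $\lambda=\epsilon_1+\epsilon_2$ and $\mu=0$. Each pattern has one full step $\sigma_k$, with $e=k-2$, and for $k=2$ there are two choices of the sign $s_2$. The coefficient of $x^0$ is
$$
2(1-t)+\sum_{k=3}^n(1-t^{k-1})(1+t^{k-2})=n-(t+t^3+\dots+t^{2n-3}+t^{n-1}).
$$
As expected for the adjoint representation, the exponents of ${\tt D}_n$ appear on the right.
\end{exam}
\begin{exam}
In type ${\tt D}_3$ take $\lambda=(2,1,0)$ and $\mu=\epsilon_1$. Three of the four patterns have $\Psi_T=1-t$. The last step of the fourth is $(1,0)\prec(1,1)\prec(2,1,0)$, which turns at $1$ and gives $\Psi_T=1-t^2-(1-t)t^2$. The sum is $4-3t-2t^2+t^3$. In agreement with ${\tt D}_3={\tt A}_3$, this is also the coefficient of $x_1^2x_2^2x_3x_4$ in $\PA_{(3,2,1)}$.
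\end{exam}
\begin{exam}
In type ${\tt G}_2$ take $\lambda=2\varpi_1$, so that $\dim V(\lambda)=27$, and $\mu=0$. The tableau $T_1=1\,2$ occurs in two patterns and $T_1=3\,3$ in one. The coefficient of $x^0$ is $(1-t)^2+(1-t)(1-t^2)+(1-t^3)=3(1-t)$.
\end{exam}
\begin{rem}
In type ${\tt C}_n$ let the nonzero parts of $\lambda$ be distinct, and put $t=-1$. Then $\Psi_T$ vanishes if $T$ has a full step or a row with a repeated nonzero entry, and it is a power of $2$ otherwise. Theorem~\ref{thMain} thus specializes to a positive tableau expansion of the symplectic $P$-functions, to be compared with the theorem of Okada \cite[Theorem 1.1]{O}.
\end{rem}

\end{document}
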